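# HITTING TIMES AND YAGLOM LIMITS FOR ASYMMETRIC EXCLUSION AND ZERO-RANGE PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $\tau$ be the first time a conservative particle system, started from its product equilibrium of density $\rho$, enters a given increasing local event. We prove that $P(\tau>t)\sim ce^{-\lambda t}$ with $c,\lambda>0$, and that the law at time $t$ given $\{\tau>t\}$ converges, for two families of interacting systems. The first is the asymmetric simple exclusion process on $\mathbb Z$ at any density $\rho<1/2$. The second consists of the attractive zero-range processes with a drift, in every dimension and at every density. For exclusion, the main step is an estimate, uniform in $t$, on a second class particle in the conditioned process.

**1. Introduction.** Let $\{\eta_t\}$ be a conservative particle system on $\mathbb Z^d$, stationary under a product measure $\nu_\rho$ of density $\rho>0$. A *pattern* is an increasing event $\mathcal A$ which depends on a finite set of sites $\Lambda$ and satisfies $0<\nu_\rho(\mathcal A)<1$. We write $\tau$ for its hitting time, and $T_t(\nu_\rho)$ for the law of $\eta_t$ given $\{\tau>t\}$. For attractive systems, subadditivity gives the rate

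$$\lambda(\rho)=-\lim_{t\to\infty}\frac1t\log P_{\nu_\rho}(\tau>t).\tag{1.1}$$

The two basic problems, studied by Asselah and Dai Pra [4] and by Asselah and Castell [3], are to find the exact tail of $\tau$, and to decide whether the *Yaglom limit* $\lim_t T_t(\nu_\rho)$ exists.

For symmetric exclusion in $d\ge5$, answers were obtained from self-adjointness and $L^2$ bounds [5, 6]. Much less is known with a drift. For zero-range processes, [3] constructs quasi-stationary measures as subsequential limits of averages, and [2] studies uniqueness and Cesàro convergence in $d\geq3$. For asymmetric exclusion, [3] establishes $\lambda(\rho)>0$ only in $d\ge3$. Asselah and Ferrari [7] obtained the Yaglom limit and the exact tail, with exponential rates, for *independent* walks at *small density* in $d\ge3$. Their loss network construction needs both independence and small density.

We solve both problems for interacting systems, without a perturbative assumption. Say that *property* (Y) holds if $0<\lambda(\rho)<\infty$ and there are a constant $c_\rho\in(0,1]$ and a probability measure $\mu_\rho$ such that

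$$\lim_{t\to\infty}e^{\lambda(\rho)t}P_{\nu_\rho}(\tau>t)=c_\rho,\qquad T_t(\nu_\rho)\longrightarrow\mu_\rho\ \text{ weakly},\tag{1.2}$$

$$P_{\mu_\rho}(\eta_t\in\cdot\,,\ \tau>t)=e^{-\lambda(\rho)t}\mu_\rho\qquad\text{for all }t\ge0.\tag{1.3}$$

THEOREM 1.1. *For the nearest-neighbor exclusion process on $\mathbb Z$ with any nonzero drift, property* (Y) *holds for every pattern and every density $\rho\in(0,1/2)$.*

The totally asymmetric case is included. Since $\lambda(\rho)$ is nondecreasing, it also follows that $\lambda(\rho)>0$ for all $\rho\in(0,1)$.

For zero-range processes (see Section 2.2), we need only that the jump kernel be *strongly transient*:

$$\sum_{n\ge0}n\,p^n(0,i)<\infty\qquad\text{for all }i\in\mathbb Z^d.\tag{1.4}$$

This holds in every dimension if the drift is nonzero, and for centered kernels if $d\ge5$.

THEOREM 1.2. *For an attractive zero-range process satisfying* (1.4), *property* (Y) *holds for every pattern and every density $\rho>0$.*

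REMARK 1.3. Condition (1.4) cannot be dropped. Take independent walks and $\mathcal A=\{\eta(0)\ge1\}$, and let $H$ be the duration of an excursion from $0$. Then
$$P_{\nu_\rho}(\tau>t)=\exp\Big(-\rho-\rho\int_0^tP(H>s)\,ds\Big).$$
The first limit in (1.2) is therefore positive exactly when $E[H;H<\infty]<\infty$, that is, when $\sum_n np^n(0,0)<\infty$. In the same example with $d=1$ and a drift, $\mu_\rho$ is singular with respect to $\nu_\rho$. Thus the theorems cannot be obtained by working in $L^2(\nu_\rho)$.

REMARK 1.4. Unlike [7], we give no rate of convergence in (1.2). Property (Y) for exclusion with $\rho\ge1/2$ remains open. The value $1/2$ enters because conditioning lowers the density: for $\rho<1/2$, the characteristic speed has the same sign at all densities that can then appear.

The proof has two parts. First, we show that under the conditioned law, the past and the future near the pattern are almost independent given finitely many occupation numbers, uniformly in both time horizons (Proposition 4.2). Second, we deduce that $e^{\lambda(\rho) t}E_{\nu_\rho}[f(\eta_t);\tau>t]$ is asymptotically almost periodic, and that it cannot oscillate. That compactness excludes periodicity in continuous time is a known principle; see Berbee [9], and Gerlach and Glück [11]. We prove the version we need directly.

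For zero-range processes, the first part rests on a fact exploited in [3]: the route of a second class particle is independent of the other particles. This is false for exclusion. There a second class particle can be carried upstream by a traffic jam. Keeping a jam alive for a time $t$ has probability $e^{-O(t)}$, as does $\{\tau>t\}$, so unconditioned estimates do not rule it out. We nevertheless show (Proposition 4.1) that, given $\{\tau>t\}$, a second class particle started at distance $x$ downstream reaches $\Lambda$ with probability at most $Ce^{-cx}$, whatever $t$. The idea is to put a moving absorbing wall between the pattern and the particle. Behind the wall, the conditioning does not bias the clocks, and a well-chosen wall raises the survival probability only by a factor $e^{o(x)}$.

Section 2 describes the models. The walls are introduced in Section 3, where one lemma is stated whose proof is deferred to Section 6. Section 4 contains the second class particle estimate and the decoupling, and Section 5 derives both theorems. The Appendix collects estimates for the unconditioned exclusion process. Theorem 1.2 needs only Sections 2.2, 2.3, 4.2 and 5.

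**2. Notation and assumptions.** We write $\nu=\nu_\rho$, $\lambda=\lambda(\rho)$ and $m[f]=\int f\,dm$. Stochastic domination is denoted by $\prec$, and the total variation norm by $\|\cdot\|$. The configuration $D_U\eta$ is $\eta$ with all sites of $U$ emptied, and $D_i=D_{\{i\}}$.

2.1. *The exclusion process.* Particles jump right at rate $p$ and left at rate $q=1-p$, and we assume $\gamma=p-q>0$. The generator is $\mathcal L$, and $\nu_a$ is the Bernoulli measure of density $a$. Each oriented bond carries a Poisson clock, at whose rings a jump is attempted. Unless stated otherwise, all processes use the same clocks. This coupling preserves order, also when some sites are *kept empty* or *kept full* by resetting them instantly.

Up to any finite time, bonds without rings cut $\mathbb Z$ into finite pieces. Hence the survival probabilities considered below are continuous in the initial configuration.

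If two configurations differ at one site, the position $X_s$ of their discrepancy is the *second class particle*. It jumps at rate at most $2$.

We always assume $\rho<1/2$ for this model, and set

$$v=\frac{\gamma(1-2\rho)}2,\qquad L=\frac1v,\qquad r=\frac{1+2\rho}4,\qquad j(a)=\gamma a(1-a)-va.\tag{2.1}$$

Thus $j$ is the flux seen by an observer moving at speed $v$. It increases strictly on $[0,r]$, its unique maximum is at $r$, and $r>\rho$.

2.2. *The zero-range process.* The kernel $p(\cdot,\cdot)$ on $\mathbb Z^d$ is translation invariant and of finite range, and its symmetrization is irreducible. A particle moves from $i$ to $k$ at rate $g(\eta(i))p(i,k)$. Here $g$ is nondecreasing with bounded increments, and $g(0)=0<g(1)$. The marginal of $\nu_\rho$ gives to $n$ a mass proportional to $\phi^n/(g(1)\cdots g(n))$, with $\phi$ chosen so that the mean is $\rho$. It has exponential moments. See [1] for the construction.

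A second class particle jumps at the bounded rate $g(\eta(X)+1)-g(\eta(X))$. The sites it visits form an initial segment of a $p$-walk which is independent of $\{\eta_t\}$; see [3].

2.3. *Common properties.* For both models, let $P$ be the law of the stationary process indexed by $\mathbb R$. It is ergodic (cf. [15]): a bounded harmonic function has zero Dirichlet form, so it is invariant under finite permutations of sites, and is constant by the Hewitt–Savage law.

Given $\eta_0$, the past and the future are independent. The past is the same model with reversed kernel, whose quantities carry a star. Put
$$\bar S_tf(\eta)=E_\eta[f(\eta_t);\tau>t],\qquad b_t=\bar S_t1,\qquad Z_t=\nu[b_t]=\nu[b_t^*].$$
Both $b_t$ and $b_t^*$ are decreasing. Let $E_U$ integrate the coordinates in $U$ against $\nu$. Harris' inequality gives

$$Z_sZ_t\le\nu[b_s^*\,E_Ub_t]\le\nu[b_s^*\,b_t]=Z_{s+t}.\tag{2.2}$$

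Since $Z_t>0$ for small $t$, it follows that $\lambda<\infty$ and $Z_t\le e^{-\lambda t}$.

2.4. *A class of measures for exclusion.* Let $\mathcal D$ be the set of finite measures $m$ on $\{0,1\}^{\mathbb Z}$ such that

$$m[\eta(i)\varphi]\le\rho\,m[\varphi]\tag{2.3}$$

for every $i$ and every bounded $\varphi\ge0$ not depending on $\eta(i)$. Let $\bar S^i_t$ be the killed semigroup when site $i$ is kept empty.

LEMMA 2.1. *The class $\mathcal D$ contains $\nu$. It is stable under weak limits, under multiplication by bounded nonnegative decreasing functions, and under $D_U$, $\bar S_t$ and $\bar S_t^i$. Every probability measure in $\mathcal D$ is dominated by $\nu$. For $m\in\mathcal D$ and bounded $b\ge0$,*

$$m[b\circ D_i]\le2m[b].\tag{2.4}$$

PROOF. It suffices to test (2.3) on local functions, so $\mathcal D$ is weakly closed. Stability under $D_U$ is immediate. For multiplication by a decreasing $b$, write (2.3) as $(1-\rho)m[\eta(i)\varphi]\le\rho\, m[(1-\eta(i))\varphi]$. Apply this to $(b\circ D_i)\varphi$, and use that $b\le b\circ D_i$, with equality when $\eta(i)=0$.

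The restriction of $m\in\mathcal D$ to $[-n,n]$ has a decreasing density $a_n$ with respect to $\nu$, and $a_n\nu\to m$ weakly. The unkilled evolution sends $a_n\nu$ to a measure with decreasing density, since the reversed process is attractive. By the Feller property, it therefore preserves $\mathcal D$. To obtain $\bar S_t$ and $\bar S^i_t$, multiply by $1_{\mathcal A^c}$, and apply $D_i$ if required, at the times $k2^{-n}t$. Then let $n\to\infty$.

Domination follows by revealing the sites one at a time. Finally, $(1-\rho)m[b\circ D_i]\le m[(1-\eta(i))\,b\circ D_i]\le m[b]$. $\square$

**3. Absorbing walls.** This section concerns exclusion. After a translation, $\Lambda\subset(-\infty,0]$. Fix a horizon $t$, a measure $m\in\mathcal D$ with $Z:=m[b_t]>0$, and an integer $x\ge1$. Under $P_m$, the initial configuration has distribution $m$ and is independent of the clocks.

Put $T=xL$, and call the intervals $[kL,(k+1)L)$, $0\le k<x$, *slabs*. We use the following hypothesis, which the induction of Section 4.1 will supply:

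$$m'[b_u\circ D_{(x,\infty)}]\le2m'[b_u]\qquad\text{for all }m'\in\mathcal D\text{ and }u\le t.\tag{H$_x$}$$

3.1. *A crude bound.* Let $K=2e^{2L}$.

LEMMA 3.1. *Assume* (H$_x$). *Choose $n$ distinct slabs, and one site for each. Keep each chosen site empty during its slab, and empty $(x,\infty)$ at time $T$. The event that the modified process avoids $\mathcal A$ up to time $t$ has $P_m$-measure at most $2K^nZ$.*

PROOF. We first show that for $m'\in\mathcal D$, continuous $b\geq0$ and $h\le L$,

$$m'[\bar S_h^ib]\le K\,m'[\bar S_hb].\tag{3.1}$$

Let $m_u=m'\bar S_u^i\in\mathcal D$, $f_u=\bar S_{h-u}b$ and $F(u)=m_u[f_u]$. By (2.4), $F(0)\le2m'[\bar S_hb]$.

The evolutions defining $F(u)$ and $F(u+\varepsilon)$ agree unless a clock pointing into $i$ rings during $(u,u+\varepsilon]$. In particular, $F$ is Lipschitz. When $i$ is kept empty, such a ring empties the neighbor it comes from. Since $f_u(\eta)$ is jointly continuous, (2.4) gives, for almost every $u$,
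$$F'(u)\le p\,m_u[f_u\circ D_{i-1}]+q\,m_u[f_u\circ D_{i+1}]\le2F(u).$$
This proves (3.1).

By Lemma 2.1, the distribution of the modified killed process is in $\mathcal D$ at all times. Undoing the deletion at time $T$ thus costs a factor at most $2$, by (H$_x$). Undoing the modification in each slab costs a factor at most $K$, by (3.1). Modifications after time $t$ have no effect. $\square$

3.2. *Walls and backflow.* For an integer $y\ge1$, put $w_y(s)=y+\lfloor s/L\rfloor$. Let $\eta^y$ be the process in which $[w_y(s),\infty)$ is kept empty for $s<T$, and which evolves freely afterwards. Let $G_y$ be the event that $\eta^y$ avoids $\mathcal A$ up to time $t$, and set
$$Z^y=P_m(G_y),\qquad Q^y=P_m(\,\cdot\cap G_y)/Z^y.$$
By attractiveness, $\{\tau>t\}\subset G_{y+1}\subset G_y$.

Keeping only the site $w_y(s)$ empty produces the same process on $(-\infty,w_y(s)]$. Since $w_y(T-)\ge x$, Lemma 3.1 shows that, under (H$_x$),

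$$Z\le Z^y\le2K^xZ.\tag{3.2}$$

Call a ring *behind the wall $y$* if it occurs at a time $s<T$ on a bond contained in $[w_y(s),\infty)$. The event $G_y$ does not depend on these rings, and $P_\eta(G_y)$ is decreasing in $\eta$. This yields the following property.

(F) *Under $Q^y$, the rings behind the wall $y$ have their original Poisson law, and are independent of $\eta_0$ and of all other rings. The law of $\eta_0$ is dominated by $\nu$.*

For $1\le\ell<y$, define a process $\{\zeta_s,s<T\}$ as follows. It starts from $\eta_0$ and follows the exclusion rule, except that a particle at $w_{y-\ell}(s)$ is removed whenever $\eta^y_s$ has no particle there. Thus

$$\eta^y_s\le\zeta_s,\qquad\text{with equality on }(-\infty,w_{y-\ell}(s)].\tag{3.3}$$

The *backflow* $R_{y,\ell}$ is the number of removals.

LEMMA 3.2. *For every $\varepsilon>0$ there is $\ell$ such that $Q^{y-\ell}(R_{y,\ell}>\varepsilon x)\to0$ as $x\to\infty$, uniformly in $m$, $t$ and $y>\ell$.*

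The proof is in Section 6.

3.3. *A wall that changes little.* We now improve (3.2).

LEMMA 3.3. *For every $\varepsilon>0$ there is $x_1$, independent of $m$ and $t$, with the following property. If $x\ge x_1$ and* (H$_x$) *holds, then $Z^y\le e^{\varepsilon x}Z$ for some $y\in[x/4,x/2]$.*

PROOF. Choose $\varepsilon'>0$ so that, for large $x$,
$$4\sum_{n\le\varepsilon'x}\binom xnK^n\le e^{\varepsilon x}.$$
Let $\ell$ be given by Lemma 3.2 for $\varepsilon'$. For large $x$, the interval $[x/4,x/2]$ contains at least $x/(5\ell)$ consecutive steps of length $\ell$. By (3.2), one of them satisfies
$$Z^{y-\ell}/Z^y\le(2K^x)^{5\ell/x}\le K^{10\ell}.$$
Since $G_y\subset G_{y-\ell}$, we get $Q^y\le K^{10\ell}Q^{y-\ell}$. This constant does not depend on $x$. So Lemma 3.2 gives $Q^y(R_{y,\ell}\le\varepsilon'x)\ge1/2$ for large $x$.

For a set $I$ of slabs, let $\eta^I$ be the process in which $w_{y-\ell}(s)$ is kept empty during the slabs of $I$, and $(x,\infty)$ is emptied at time $T$. Suppose that $G_y$ occurs and that all removals take place during slabs of $I$. Then $\eta^I\le\zeta$ before time $T$. By (3.3), $\eta^I\le\eta^y$ on $\Lambda$ before time $T$. Since $w_{y-\ell}(T-)\ge x$, the same inequality holds on all of $\mathbb Z$ from time $T$ on. Hence $\eta^I$ avoids $\mathcal A$ up to time $t$.

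Summing over $I$ and using Lemma 3.1, we obtain
$$\tfrac12Z^y\le\sum_{|I|\le\varepsilon'x}2K^{|I|}Z\le\tfrac12e^{\varepsilon x}Z.\qquad\square$$

**4. Estimating discrepancies.**

4.1. *A second class particle in the conditioned exclusion process.* Let $W\supset\Lambda$ be a finite interval, translated so that $\max W=0$. For $x\ge1$, start the process from $D_x\eta$, with a second class particle at $x$. Let $\beta_{x,t}(\eta)$ be the probability that the first class particles avoid $\mathcal A$ up to time $t$ and that the second class particle visits $W$ by time $t$.

PROPOSITION 4.1. *There are $c>0$ and $x_0$ such that, for all $x\ge x_0$, $t\ge0$ and $m\in\mathcal D$,*

$$m[\beta_{x,t}]\le e^{-cx}m[b_t\circ D_x]\le2e^{-cx}m[b_t].\tag{4.1}$$

PROOF. The second inequality is (2.4). Fix $t_0$. We prove the first for all $t\le t_0$ and all $m$ by *downward* induction on $x$. The constants $c$ and $x_0$ will not depend on $t_0$.

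To start the induction, let $N$ be a Poisson variable of mean $2t_0$. Then
$$m[\beta_{x,t}]\le P(N\ge x)\,m(\mathcal A^c),\qquad m[b_t\circ D_x]\ge e^{-(|W|+1)t_0}m(\mathcal A^c).$$
The second bound comes from forbidding all rings on bonds that touch $W$. So (4.1) holds for all $x$ beyond a threshold depending on $t_0$ and $c$.

Suppose now that (4.1) holds at all sites $z>x$, for all $m\in\mathcal D$ and all horizons up to $t_0$. Since $b_u\circ D_z-b_u\le\beta_{z,u}$, we have
$$m'[b_u\circ D_z]\le(1-e^{-cz})^{-1}m'[b_u]\qquad(m'\in\mathcal D,\ u\le t_0,\ z>x).$$
Empty the sites $z>x$ one at a time, and use the continuity of $b_u$. This gives (H$_x$), provided $x_0$ is so large that $\prod_{z>x_0}(1-e^{-cz})\ge1/2$.

Replacing $m$ by its image under $D_x$, we may assume that $\eta_0(x)=0$. We may also assume $Z=m[b_t]>0$. Let $X_0=x$, put $u=x/20$, and consider the event
$$E=\Big\{\min_{s\le u}X_s\le4x/5\Big\}\cup\{X_u\le x-1+vu\}.$$
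We claim that there is $c>0$, depending only on $p$ and $\rho$, such that for large $x$,

$$Q^y(E)\le e^{-4cx}\qquad\text{for all }1\le y\le x/2.\tag{4.2}$$

Up to time $u$, all rings in $[3x/5,\infty)$ are behind the wall $y$. Define $(\eta',X')$ from the same initial condition, using these rings in $[3x/5,\infty)$ and new independent clocks elsewhere. By (F), up to time $u$, the process $\eta'$ is under $Q^y$ an ordinary exclusion process whose initial law is dominated by $\nu$.

The region where $\eta$ and $\eta'$ may differ advances to the right at rate at most $1$, and $X'$ jumps at rate at most $2$. Except with probability exponentially small in $x$, the former stays below $7x/10$ and the latter stays above $4x/5$ up to time $u$. In that case $X=X'$ on $[0,u]$. Lemma A.2, applied to $X'$, now gives (4.2). This fixes $c$.

Choose $y$ by Lemma 3.3, with $\varepsilon=2c$. Then
$$P_m(\tau>t,\ E)\le Z^yQ^y(E)\le e^{-2cx}Z.$$
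Outside $E$, the second class particle can visit $W$ only after time $u$, and $X_u>x-1+vu>x$. If $t>u$, we use the Markov property at time $u$ and the induction hypothesis for $m\bar S_u\in\mathcal D$. Since $(m\bar S_u)[b_{t-u}]=Z$, the contribution of $E^c$ is at most
$$\sum_{z>x-1+vu}(m\bar S_u)[\beta_{z,t-u}]\le2Z\sum_{z>x-1+vx/20}e^{-cz}.$$
The two contributions add up to at most $e^{-cx}Z$ for $x\ge x_0$, with $x_0$ independent of $m$, $t$ and $t_0$. $\square$

4.2. *Decoupling the past from the future.* We now treat both models. Fix a finite $W\supset\Lambda$, and consider the subprobability measures
$$B_t(\eta)=P_\eta\big((\eta_u|_W)_{0\le u\le t}\in\cdot\,,\ \tau>t\big),$$
together with their analogues $B_s^*(\eta)$ for the reversed process. Their masses are $b_t(\eta)$ and $b_s^*(\eta)$.

For a finite set $V$ and a configuration $\xi$ on $V$, write $\nu(\xi)=\nu(\eta|_V=\xi)$ and $\nu^\xi=\nu(\,\cdot\mid\eta|_V=\xi)$.

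PROPOSITION 4.2. *Assume the hypotheses of Theorem* 1.1 *or of Theorem* 1.2. *For every finite $W\supset\Lambda$ and every $\delta>0$, there is a finite $V$ such that, for all $s,t\ge0$,*

$$\sum_\xi\nu(\xi)\,\big\|\nu^\xi[B_s^*\otimes B_t]-\nu^\xi[B_s^*]\otimes\nu^\xi[B_t]\big\|\le\delta Z_{s+t}.\tag{4.3}$$

PROOF. For exclusion, we may enlarge $W$ to an interval, and we define $\beta_{x,t}$ for all $x\notin W$ as in Section 4.1. For the zero-range process, put $\beta_{x,t}=h(x)\,b_t\circ D_x$, where $h(x)$ is the probability that a $p$-walk from $x$ ever visits $W$.

In both cases, $\beta_{x,t}$ does not depend on $\eta(x)$ and is at most $b_t\circ D_x$. Moreover,

$$\|B_t(\eta)-B_t(D_x\eta)\|\le2\eta(x)\beta_{x,t}(\eta).\tag{4.4}$$

To see this, add the particles at $x$ one by one. An added particle changes nothing in $W$ unless it visits $W$, and survival with it implies survival without it. The same bounds hold for the reversed process.

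Let $V\supset W$. For finite $U\subset V^c$, set $N^\xi_U=\nu^\xi[(E_UB_s^*)\otimes B_t]$. If $x\notin U\cup V$, then, since $B_t\circ D_x$ does not depend on $\eta(x)$,
$$N_U^\xi-N^\xi_{U\cup\{x\}}=\nu^\xi\big[(1-E_{\{x\}})E_U(B_s^*-B_s^*\circ D_x)\otimes(B_t-B_t\circ D_x)\big].$$
By (4.4),

$$\sum_\xi\nu(\xi)\|N_U^\xi-N_{U\cup\{x\}}^\xi\|\le4\,\nu\big[\eta(0)(\eta(0)+\rho)\big]\;\nu\big[(E_U\beta^*_{x,s})\,\beta_{x,t}\big].\tag{4.5}$$

We claim that, outside a finite set of sites, the last factor is at most $\varepsilon_xZ_{s+t}$, where $(\varepsilon_x)$ is summable and independent of $s$, $t$ and $U$.

For the zero-range process, restricting to $\{\eta(x)=0\}$ and using (2.2) gives
$$\nu\big[(E_U\beta^*_{x,s})\,\beta_{x,t}\big]\le\frac{h^*(x)h(x)}{\nu(\eta(0)=0)}\,Z_{s+t}.$$
By (1.4),
$$\sum_xh^*(x)h(x)\le\sum_{i,k\in W}\sum_{n\ge0}(n+1)p^n(i,k)<\infty.$$

For exclusion, let $x$ be far to the right of $W$, and take $m=(E_Ub_s^*)\nu\in\mathcal D$. By (4.1) and (2.2),
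$$\nu\big[(E_U\beta^*_{x,s})\,\beta_{x,t}\big]\le\nu\big[E_U(b_s^*\circ D_x)\,\beta_{x,t}\big]\le2m[\beta_{x,t}]\le4e^{-cx}Z_{s+t}.$$
For $x$ far to the left, exchange the two factors and apply Proposition 4.1 to the mirror image of the reversed process. This proves the claim.

Choose $V$ so that $\sum_{x\notin V}\varepsilon_x$ is small enough, and sum (4.5). For every finite $U\subset V^c$,
$$\sum_\xi\nu(\xi)\|N_\varnothing^\xi-N_U^\xi\|\le\delta Z_{s+t}.$$
As $U\uparrow V^c$, reverse martingale convergence and Kolmogorov's zero–one law show that $N_U^\xi\to\nu^\xi[B_s^*]\otimes\nu^\xi[B_t]$ on measurable rectangles. Total variation can be computed on the algebra generated by rectangles, so it is lower semicontinuous along this limit. This gives (4.3). $\square$

**5. Hitting times.** We prove Theorems 1.1 and 1.2 together. Let $\mathcal G[a,b]$ be the event that the stationary process avoids $\mathcal A$ during $[a,b]$. For finite $V$, let $C_V=1/\nu(\eta|_V=0)$. Since $b_t$ and $b_t^*$ are decreasing,

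$$\nu^\xi[b_t]\le C_VZ_t,\qquad\nu^\xi[b_t^*]\le C_VZ_t.\tag{5.1}$$

5.1. *The order of the tail.* Take total masses in (4.3), with $\delta=1/2$. By (5.1), $Z_{s+t}\le CZ_sZ_t$ with $C=2C_V$. Together with (2.2) and Fekete's lemma, this yields

$$C^{-1}\le e^{\lambda t}Z_t\le1.\tag{5.2}$$

By ergodicity $Z_t\to0$, and therefore $\lambda>0$.

5.2. *Almost periodicity.* Fix a local $f$ with $|f|\le1$, and consider the bounded continuous function
$$z(t)=z_f(t)=e^{\lambda t}\nu[\bar S_tf].$$
Our aim is to show that it converges. Let $W$ contain $\Lambda$ and the support of $f$. Given $\delta>0$, take $V$ from Proposition 4.2, and set
$$\alpha_s(\xi)=e^{\lambda s}\nu^\xi[b_s^*],\qquad\varphi_t(\xi)=e^{\lambda t}\nu^\xi[\bar S_tf].$$
Then $0\le\alpha_s\le C_V$ and $|\varphi_t|\le C_V$. By (4.3), for every function $\psi$ of $\eta|_V$ with $|\psi|\le1$,

$$\Big|e^{\lambda(s+t)}E\big[\psi(\eta_0)f(\eta_t);\mathcal G[-s,t]\big]-\sum_\xi\nu(\xi)\psi(\xi)\alpha_s(\xi)\varphi_t(\xi)\Big|\le\delta.\tag{5.3}$$

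For $\psi=1$, the first term is $z(s+t)$. The $\alpha_s$ are uniformly bounded functions on a countable probability space, so they form a relatively compact set in $L^1$. Since $\delta$ is arbitrary, the translates $\{z(s+\cdot),s\ge0\}$ are relatively compact for the supremum norm on $[0,\infty)$.

By Fréchet's theorem [10], a bounded continuous function with this property is the sum of an almost periodic function and a function tending to $0$. In particular, the coefficients
$$\hat z(\omega)=\lim_{S\to\infty}\frac1S\int_0^Se^{-i\omega s}z(s)\,ds$$
exist. By Bohr's uniqueness theorem, $z$ converges if they vanish for all $\omega\ne0$.

5.3. *Absence of oscillations.*

LEMMA 5.1. *For every $\omega\ne0$, we have $\hat z(\omega)=0$.*

PROOF. Fix $\delta$ and $V$ as above. Choose $\kappa>0$ with $\omega\kappa/2\pi$ irrational. All limits in $n$ below are taken along one suitable subsequence.

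STEP 1. We express $\hat z(\omega)$ through a local observable. The limits
$$\alpha^\theta(\xi)=\lim_n\frac1{n\kappa}\int_0^{n\kappa}e^{-i\theta s}\alpha_s(\xi)\,ds,\qquad\theta\in\{0,\omega\},$$
exist pointwise and in $L^1$, and $|\alpha^\omega|\le\alpha^0$. Write $\alpha^\omega=\psi\alpha^0$ with $|\psi|\le1$. Take (5.3) with the constant function $1$, and average it against $e^{-i\omega s}$. For every $t$, this gives

$$\Big|e^{i\omega t}\hat z(\omega)-\sum_\xi\nu(\xi)\psi(\xi)\alpha^0(\xi)\varphi_t(\xi)\Big|\le\delta.\tag{5.4}$$

STEP 2. We build a stationary sequence with an eigenfunction. Given $s\ge0$ and an integer $k\ge0$, let $Y_l=\psi(\eta_{l\kappa})$ if $l\kappa\in[-s,k\kappa]$, and $Y_l=0$ otherwise. The sequence $Y$ lies in the compact space $\mathbb D^{\mathbb Z}$, where $\mathbb D$ is the closed unit disc. Define
$$M_{s,k}=e^{\lambda(s+k\kappa)}P\big(Y\in\cdot\,,\ \mathcal G[-s,k\kappa]\big),$$
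and let $M^f_{s,k}$ be the same measure with the additional weight $f(\eta_{k\kappa})$. Consider the weak limits
$$M=\lim_n\frac1{n^2\kappa}\sum_{k=1}^n\int_0^{n\kappa}M_{s,k}\,ds,\qquad\hat M=\lim_n\frac1{n^2\kappa}\sum_{k=1}^ne^{-i\omega k\kappa}\int_0^{n\kappa}M^f_{s,k}\,ds.$$
The measure $M$ has mass at most $1$, and $\hat M=FM$ for some $F$ with $|F|\le1$. By (5.3) and (5.4),

$$|\hat z(\omega)-\hat M[Y_0]|\le2\delta.\tag{5.5}$$

By stationarity of $P$, the shift $\sigma$ maps $M_{s,k}$ to $M_{s+\kappa,k-1}$, and likewise for $M^f_{s,k}$. Hence $M$ is shift invariant, and

$$F\circ\sigma=e^{i\omega\kappa}F\qquad M\text{-a.e.}\tag{5.6}$$

STEP 3. We show that $M$ is absolutely continuous with respect to a product measure. Put
$$M_s^-=e^{\lambda s}P\big((Y_l)_{l<0}\in\cdot\,,\ \mathcal G[-s,0]\big),\qquad M_k^+=e^{\lambda k\kappa}P\big((Y_l)_{l\ge0}\in\cdot\,,\ \mathcal G[0,k\kappa]\big).$$
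Let $M^-$ and $M^+$ be the weak limits of their averages over $s\in[0,n\kappa]$ and over $1\le k\le n$.

Given $\varepsilon>0$, apply Proposition 4.2 with the window $\Lambda\cup V$ and the error $\varepsilon$. This gives a set $V'$. Choose a finite set $\Xi$ of configurations on $V'$ with $C_{V'}^2\,\nu(\eta|_{V'}\notin\Xi)\le\varepsilon$. For $\xi\in\Xi$, use the bounds $\nu^\xi[B_t]\le\nu[B_t]/\nu(\xi)$ and $\nu^\xi[B^*_s]\le\nu[B^*_s]/\nu(\xi)$. For $\xi\notin\Xi$, use (5.1). We obtain a constant $C_\varepsilon$, independent of $s$ and $k$, such that
$$M_{s,k}[\Gamma]\le2\varepsilon+C_\varepsilon\,(M_s^-\otimes M_k^+)[\Gamma]\qquad\text{whenever }0\le\Gamma\le1.$$
The averages over $s$ and over $k$ factorize. Hence
$$M[\Gamma]\le2\varepsilon+C_\varepsilon(M^-\otimes M^+)[\Gamma]$$
for continuous $\Gamma$ with values in $[0,1]$. By approximation in $L^1(M+M^-\otimes M^+)$, this also holds for indicators of Borel sets. Since $\varepsilon$ is arbitrary, $M\ll M^-\otimes M^+$.

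STEP 4. We show that $F=0$. Approximate $F$ in $L^1(M)$ by a function $F_0$ of finitely many coordinates. By (5.6), $e^{-i\omega\kappa l}F_0\circ\sigma^l$ is an equally good approximation for every $l\in\mathbb Z$. It follows that there are Borel functions $F_-$ of $(Y_l)_{l<0}$ and $F_+$ of $(Y_l)_{l\ge0}$ with $F=F_-=F_+$ $M$-a.e.

Let $\mathsf A$ be the countable set of atoms of the distribution of $F_+$ under $M^+$. By Fubini's theorem, $\{F_-=F_+\notin\mathsf A\}$ is null for $M^-\otimes M^+$, and so it is null for $M$. The distribution of $F$ under $M$ is thus purely atomic. By (5.6) it is invariant under an irrational rotation, so its only possible atom is $0$.

Therefore $\hat M=0$, and (5.5) gives $|\hat z(\omega)|\le2\delta$. Since $\delta$ was arbitrary, the lemma follows. $\square$

5.4. *Proof of Theorems* 1.1 *and* 1.2. We have shown that $z_f(t)$ converges for every bounded local $f$. For $f=1$, the limit $c_\rho$ lies in $(0,1]$ by (5.2). Consequently $T_t(\nu)[f]=z_f(t)/z_1(t)$ converges.

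The measure $T_t(\nu)$ has the decreasing density $b_t^*/Z_t$, so $T_t(\nu)\prec\nu$. The family is therefore tight, and it converges weakly to a probability measure $\mu_\rho\prec\nu$. This is (1.2).

A second class particle has bounded jump rate and finite range. So, for fixed $t$ and local $f$, removing a particle at $x$ changes $\bar S_tf$ by an amount bounded by a summable function of $x$. Thus $\bar S_tf$ can be approximated in $L^1$ by bounded local functions, uniformly over probability measures dominated by $\nu$. It follows that
$$\mu_\rho[\bar S_tf]=\lim_{s\to\infty}T_s(\nu)[\bar S_tf]=\lim_{s\to\infty}e^{-\lambda t}\frac{z_f(s+t)}{z_1(s)}=e^{-\lambda t}\mu_\rho[f],$$
which is (1.3). $\square$

**6. Bounding the backflow.** We prove Lemma 3.2 by a local equilibrium argument, of the kind used for hydrodynamic limits in [14]. Between the two walls, $\zeta$ lies below a process that carries the maximal flux. This forces all densities into the range where $j$ is increasing.

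6.1. *Comparison of fluxes.* Let $\theta$ be the unit space shift, and put
$$\mathsf j(\eta)=p\,\eta(0)(1-\eta(1))-q\,\eta(1)(1-\eta(0))-v\,\eta(1),$$
so that $\nu_a[\mathsf j]=j(a)$.

LEMMA 6.1. *For every $\varepsilon>0$, there are $\delta>0$ and a finite set $\Phi$ of local functions with the following property. Let $\pi_1\prec\pi_2\prec\pi_3$ be probability measures such that $\pi_3[\mathsf j]\ge j(r)-\delta$ and*
$$|\pi_k[\mathcal L\varphi]|+|\pi_k[\varphi\circ\theta-\varphi]|\le\delta\qquad(\varphi\in\Phi,\ k=1,2,3).$$
*Then $\pi_1[\mathsf j]\le\pi_2[\mathsf j]+\varepsilon$.*

PROOF. Otherwise, compactness gives stationary, translation invariant measures $\pi_1\prec\pi_2\prec\pi_3$ with $\pi_3[\mathsf j]\ge j(r)$ and $\pi_1[\mathsf j]\ge\pi_2[\mathsf j]+\varepsilon$. By Liggett's theorem ([13], Theorem VIII.3.9), every such measure is a mixture of the $\nu_a$. Since $r$ is the unique maximizer of $j$, we get $\pi_3=\nu_r$.

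The mixing measures are the laws of the asymptotic density. They are therefore stochastically ordered, and supported in $[0,r]$. As $j$ increases on this interval, $\pi_1[\mathsf j]\le\pi_2[\mathsf j]$, a contradiction. $\square$

6.2. *Proof of Lemma* 3.2. We work under $Q^{y-\ell}$ and write $w=w_{y-\ell}$. The symbol $o_P(1)$ denotes a term tending to $0$ in probability as $x\to\infty$ with $\ell$ fixed, uniformly in $m$, $t$ and $y$.

Let $\chi^1=\eta^y$ and $\chi^2=\zeta$. Let $\chi^3$ be the process started from $\eta_0$ in which $(-\infty,w(s)]$ is kept full. Then $\chi^1\le\chi^2\le\chi^3$.

For $0\le i\le\ell-2$, let $J_i(\chi)$ be the flux of $\chi$ through the moving bond $(w+i,w+i+1)$ during $[0,T)$. This is the net number of jumps across the bond, minus the number of particles it passes when $w$ advances. Particles are conserved between these bonds, so $|J_i-J_0|\le\ell$. Removals from $\zeta$ correspond exactly to discrepancies passing from $w+1$ to $w$. Therefore

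$$R_{y,\ell}=J_0(\chi^1)-J_0(\chi^2).\tag{6.1}$$

STEP 1. We show that

$$J_0(\chi^3)/T\ge j(r)+o_P(1).\tag{6.2}$$

By (F), we can choose $\chi'_0\ge\eta_0$ with law $\nu_r$, independently of the rings behind the wall $y-\ell$. Run $\chi'$ with these rings, and with new independent clocks elsewhere. It is a stationary exclusion process, so $J_0(\chi')/T=j(r)+o_P(1)$ by Lemma A.1.

Let $N_s$ count the sites to the right of $w(s)$ where $\chi^3_s=1$ and $\chi'_s=0$. Let $\Delta_s$ be the flux of $\chi^3$ through $(w,w+1)$ up to time $s$, minus that of $\chi'$. Initially $N_0=\Delta_0=0$. Rings on bonds further right do not increase $N$. A ring on $(w,w+1)$, or an advance of $w$, can increase $N$ by one only if it increases $\Delta$ by one. Since $\chi^3(w)=1$, such an event can decrease $\Delta$ only if $\chi^3(w+1)=1$ and $\chi'(w+1)=0$, and then $N$ decreases as well. Hence $\Delta_s\ge N_s\ge0$, which proves (6.2).

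STEP 2. Let $I=[\ell/3,2\ell/3]\cap\mathbb Z$, and define the empirical measures
$$\pi_k[\varphi]=\frac1{T|I|}\int_0^T\sum_{i\in I}\varphi(\theta^{w(s)+i}\chi_s^k)\,ds,\qquad k=1,2,3.$$
They satisfy $\pi_1\prec\pi_2\prec\pi_3$. We claim that, for each local $\varphi$ and large $\ell$,

$$|\pi_k[\mathcal L\varphi]|+|\pi_k[\varphi\circ\theta-\varphi]|\le C_\varphi/\ell+o_P(1),\tag{6.3}$$

$$|J_0(\chi^k)/T-\pi_k[\mathsf j]|\le C/\ell+o_P(1).\tag{6.4}$$

Condition on $\eta_0$ and on all rings that are not behind the wall $y-\ell$. By (F), the remaining rings are still Poisson. The martingales below have jump sizes and rates bounded in terms of $\ell$ and $\varphi$, so their $L^2$ norms at time $T$ are $O(\sqrt T)$.

The shift term in (6.3) telescopes. For the other term, apply Dynkin's formula to the bounded process $|I|^{-1}\sum_{i\in I}\varphi(\theta^{w(s)+i}\chi_s^k)$. For large $\ell$, it involves only sites near which $\chi^k$ follows the exclusion rule. Each of the fewer than $vT$ advances of $w$ changes it by $O(1/\ell)$. Dividing by $T$ gives (6.3).

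For (6.4), replace $J_0$ by the average of $J_i$ over $i\in I$, with an error at most $\ell$. The compensator of the jumps gives the first two terms of $\mathsf j$. Each advance of $w$ subtracts the density in the block $w+I+1$ at the end of a slab. This density differs from its time average over the slab by at most $|I|^{-1}$ times the number of rings, during the slab, on the two bonds bordering the block. The total number of these rings is $2T(1+o_P(1))$. Since slabs have length $1/v$, this gives the last term of $\mathsf j$, and (6.4) follows.

STEP 3. Given $\varepsilon'>0$, take $\delta$ and $\Phi$ from Lemma 6.1, and then take $\ell$ large. By (6.2)–(6.4), the hypotheses of that lemma hold with probability tending to one. By (6.1) and (6.4), again with probability tending to one,
$$R_{y,\ell}/T\le\pi_1[\mathsf j]-\pi_2[\mathsf j]+\varepsilon'\le2\varepsilon'.$$
Since $T=xL$, the choice $\varepsilon'=\varepsilon/(2L)$ completes the proof. $\square$

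## APPENDIX

The two estimates below concern the unconditioned exclusion process, and their methods are known. Sharper tail bounds in equilibrium, also based on an exact exponential moment, are due to Landon and Sosoe [12]. The comparison with a blocking measure follows Balázs and Seppäläinen [8].

Let $J_u(\chi)$ be the net number of jumps of $\chi$ from $0$ to $1$ up to time $u$. The flux seen at speed $v$ is
$$J_u^v(\chi)=J_u(\chi)-\sum_{1\le i\le vu}\chi_u(i).$$
Adding initial particles in $(-\infty,0]$ increases $J^v_u$ by the number of resulting discrepancies that lie to the right of $vu$ at time $u$. Adding initial particles in $[1,\infty)$ can only decrease $J^v_u$, by at most one for each particle.

LEMMA A.1. *Let $a\in(0,1)$ and $\varepsilon>0$. There are $C,c>0$ such that*
$$P_{\nu_a}(|J^v_u-j(a)u|>\varepsilon u)\le Ce^{-cu}.$$

PROOF. Since $\chi_u$ is Bernoulli, it suffices to prove the same bound for $J_u-\gamma a(1-a)u$. Let $\nu_{a,b}$ be the product measure with density $a$ on $(-\infty,0]$ and density $b$ on $[1,\infty)$. Define $\vartheta$ by $e^\vartheta=b(1-a)/(a(1-b))$.

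The semigroup $E_\eta[e^{\vartheta J_u}\varphi(\eta_u)]$ has a generator $\mathcal L_\vartheta$ which is a bounded perturbation of $\mathcal L$, so local functions form a core. For local $\varphi$ and large $n$, a change of variables on each bond gives
$$\nu_{a,b}[\mathcal L_\vartheta\varphi]=\gamma\sum_{i=-n}^{n-1}\nu_{a,b}\big[(\eta(i+1)-\eta(i))\varphi\big]=\gamma(b-a)\,\nu_{a,b}[\varphi].$$
Hence $E_{\nu_{a,b}}[e^{\vartheta J_u}]=e^{\gamma(b-a)u}$.

As $b\to a$, the ratio $\gamma(b-a)/\vartheta$ tends to $\gamma a(1-a)$. For small $\delta$, Chernoff's inequality therefore gives the required upper tail bound under $\nu_{a,a+\delta}$, and the lower tail bound under $\nu_{a,a-\delta}$.

Couple either of these measures monotonically with $\nu_a$. Except with exponentially small probability, no discrepancy starting beyond $3u$ reaches the origin by time $u$, and at most $4\delta u$ discrepancies start in $[1,3u]$. The two currents then differ by at most $4\delta u$. Taking $\delta$ small completes the proof. $\square$

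LEMMA A.2. *Suppose that $\eta_0$ is independent of the clocks, that its law is dominated by $\nu_\rho$, and that $\eta_0(1)=0$. Let $X$ be a second class particle started at $1$. Then $P(X_u\le vu)\le Ce^{-cu}$, with $C,c>0$ depending only on $p$ and $\rho$.*

PROOF. Couple $\eta_0\le\chi_0\le\chi'_0$, where $\chi_0$ and $\chi'_0$ have laws $\nu_\rho$ and $\nu_r$. Let $\eta''_0$ be $\chi'_0$ with site $1$ filled. Let $\eta'_0$ agree with $\eta_0$ on $(-\infty,0]$ and with $\eta''_0$ on $[1,\infty)$.

Color the particles of $\eta'-\eta$ red, and those of $\eta''-\eta'$ blue. Initially all blue particles are to the left of all red ones. By attractiveness, $X_s$ is always the position of a red particle.

The number of blue particles to the right of $vu$ at time $u$ is
$$J_u^v(\eta'')-J_u^v(\eta')\ge J_u^v(\chi')-1-J_u^v(\chi).$$
Since $j(r)>j(\rho)$, Lemma A.1 shows that this is at least $c'u$ for some $c'>0$, except with exponentially small probability. If also $X_u\le vu$, there are at least $c'u$ *inversions*, that is, pairs formed by a red particle and a blue particle to its right.

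Condition on the trajectories of $\eta$ and $\eta''$, and read the colors from left to right. This word changes only at rings on bonds whose two sites are both colored. Such rings affect neither $\eta$ nor $\eta''$, so they remain Poisson under the conditioning. On such a bond, an inversion is created at rate $q$ and destroyed at rate $p$.

If $q=0$, no inversion ever appears. Otherwise, give the weight $(q/p)^n$ to each word with $n$ inversions. This measure is reversible for every single exchange, and it dominates the initial point mass. It therefore dominates the law of the word at time $u$. Words with $n$ inversions correspond to partitions of $n$. So, with $s=\sqrt{q/p}<1$, the probability of at least $c'u$ inversions is at most
$$s^{c'u}\prod_{i\ge1}(1-s^i)^{-1}.\qquad\square$$

## REFERENCES

[1] ANDJEL, E. D. (1982). Invariant measures for the zero range process. *Ann. Probab.* **10** 525–547.

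[2] ASSELAH, A. (2003). On the Dirichlet problem for asymmetric zero-range process on increasing domains. arXiv:math/0309181.

[3] ASSELAH, A. and CASTELL, F. (2003). Existence of quasi-stationary measures for asymmetric attractive particle systems on $\mathbb Z^d$. *Ann. Appl. Probab.* **13** 1569–1590.

[4] ASSELAH, A. and DAI PRA, P. (2001). Quasi-stationary measures for conservative dynamics in the infinite lattice. *Ann. Probab.* **29** 1733–1754.

[5] ASSELAH, A. and DAI PRA, P. (2004). Hitting times for special patterns in the symmetric exclusion process on $\mathbb Z^d$. *Ann. Probab.* **32** 3301–3323.

[6] ASSELAH, A. and FERRARI, P. A. (2002). Regularity of quasi-stationary measures for simple exclusion in dimension $d\ge5$. *Ann. Probab.* **30** 1913–1932.

[7] ASSELAH, A. and FERRARI, P. A. (2006). Hitting times for independent random walks on $\mathbb Z^d$. *Ann. Probab.* **34** 1296–1338. arXiv:math/0403351.

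[8] BALÁZS, M. and SEPPÄLÄINEN, T. (2009). Fluctuation bounds for the asymmetric simple exclusion process. *ALEA* **6** 1–24.

[9] BERBEE, H. C. P. (1979). *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, Amsterdam.

[10] FRÉCHET, M. (1941). Les fonctions asymptotiquement presque-périodiques continues. *C. R. Acad. Sci. Paris* **213** 520–522.

[11] GERLACH, M. and GLÜCK, J. (2019). Convergence of positive operator semigroups. *Trans. Amer. Math. Soc.* **372** 6603–6627.

[12] LANDON, B. and SOSOE, P. (2023). Tail estimates for the stationary stochastic six vertex model and ASEP. arXiv:2308.16812.

[13] LIGGETT, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

[14] REZAKHANLOU, F. (1991). Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$. *Comm. Math. Phys.* **140** 417–448.

[15] SETHURAMAN, S. (2001). On extremal measures for conservative particle systems. *Ann. Inst. H. Poincaré Probab. Statist.* **37** 139–154.
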